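# The Optimal Token Protocol for Online Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract** Xu, van der Schaar and Zame showed that a supply of tokens and a recommended service threshold can sustain nearly efficient exchange among anonymous, patient agents. They left open which protocol is best and how efficient it is. We solve this design problem for every discount factor $\beta$, benefit/cost ratio $r$ and matching rate $\rho$, over all steady-state equilibria, pure or mixed. Attainable efficiency is single-peaked in the threshold. There are at most two optimal protocols; they are pure, and their token supply is at most half their threshold. We also bound optimal efficiency from both sides at all parameter values. In particular, as $\beta\to1$ the efficiency loss is $2\Gamma(r)^{-1}\sqrt{(1-\beta)/\rho}+O(1-\beta)$ for an explicit function $\Gamma$.

**Keywords** token exchange, fiat money, optimal quantity of money

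**JEL Classification** D02, D47, E49

## 1 Introduction

Members of an online community can often help one another at a cost smaller than the benefit. When they are anonymous and rarely meet twice, a helper cannot expect the favor to be returned. Tokens offer a remedy: whoever is served pays a token to whoever serves. A designer who uses this remedy must decide how many tokens to issue and at what holding to advise agents to stop working.

Xu, van der Schaar and Zame (2011), henceforth XSZ, formulate this problem. Their positive results rest on the protocols $\Pi_K$ with threshold $K$ and $K/2$ tokens per capita. Their Theorem 9 shows that robust equilibria of this form approach full efficiency as $\beta\to1$ or $r\to\infty$. Their Theorem 10 guarantees efficiency at least $(K^L/(K^L+1))^2$, where

$$K^L=\max\Big\{\frac{\ln(1+r)}{\ln(2+2\delta)}-1,\;0\Big\},\qquad \delta=\frac{1-\beta}{\rho\beta}.$$

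This guarantee stays bounded away from 1 as $\beta\to1$, and it comes with no upper bound on what the best equilibrium achieves. XSZ also find by simulation that other protocols can beat every equilibrium $\Pi_K$.

We determine the optimum. The difficulty is that a higher threshold improves efficiency but can be sustained only by making tokens scarcer, which harms it. The central step is to show that the balance between these effects changes sign at most once. Our conclusions are these:

- trade can be sustained exactly when $r>1+\delta$;
- the optimal protocol is given by the peak of an explicit single-peaked sequence, and mixing never helps;
- if optimal efficiency is written as $(\ell^*/(\ell^*+1))^2$, then an explicit formula gives $\ell^*$ to within $5/2$ at all parameter values;
- the optimal threshold is monotone in $r$ and in $\beta$;
- the optimal supply never exceeds $K/2$, and we identify exactly when it equals $K/2$. For sufficiently patient agents it never does.

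Section 2 recalls the model and Section 3 characterizes equilibrium. Section 4 contains the main results, Theorems 2 and 3. Section 5 describes how the optimum depends on the parameters, and Section 6 concludes. All proofs are in the Appendix.

**Other Literature**

The model, the notion of robustness and the linear recursion for the marginal value of a token come from XSZ. (The journal version is van der Schaar, Xu & Zame (2013); theorem numbers refer to the arXiv version.) Endogenous bounds on money holdings appear earlier in Zhou (1999) and Berentsen (2000). Berentsen (2002) characterizes the stationary distributions and finds that half the bound is the optimal quantity of money when the bound is exogenous.

Friedman, Halpern & Kash (2006) and Kash, Friedman & Halpern (2012, 2015) study threshold equilibria in scrip systems. Our Lemma 1 is a version of their criterion for a best reply. In their model many agents may volunteer for each request, and the designer should add money until the system is about to crash. Here each client meets one server, so an excess of tokens is costly in itself. Ashlagi, Kerimov, Tamuz & Zhao (2024) and Sentenac, Yang & Yu (2026) study the stability of token balances under rules for selecting a provider.

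The square-root order of the loss is familiar from repeated games (Hörner & Takahashi 2016). Kawahara (2019) establishes it for the two-player chip strategies of Möbius (2001) and Olszewski & Safronov (2018), with a number of chips of order $(1-\beta)^{-1/2}$. Those results concern a bilateral relationship and an order of magnitude. Ours concern an anonymous population and give the exact optimum and the constant.

## 2 Model

There is a unit mass of infinitely lived, risk-neutral agents with discount factor $\beta\in(0,1)$. In each period an agent is a client with probability $\rho\le1/2$, a server with probability $\rho$, and otherwise idle. Clients and servers are paired at random. Service yields $b$ to the client and costs the server $c$, where $r=b/c>1$. We normalize $c=1$. The parameters $\beta$ and $\rho$ matter only through $\delta=(1-\beta)/(\rho\beta)$.

### 2.1 Tokens and Strategies

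Service costs one token. Tokens are indivisible and cannot be borrowed, and holdings are not capped. Agents observe only their own histories. The *threshold strategy* $\sigma_K$ requests service whenever the agent has a token, and serves exactly when the agent has fewer than $K$ tokens. (This is the convention of Theorem 8 and the Appendix of XSZ; their equation (1) differs from it by one.)

### 2.2 Definition of Equilibrium and Robust Equilibrium

In a *steady state* three things are constant over time: the token distribution $\eta$, the fraction $p$ of agents who would request service and can pay, and the fraction $q$ who would serve. A steady state is an *equilibrium* if every agent's strategy is optimal after every history, given $p$ and $q$. Strategies may be mixed, depend on history, and differ across agents.

The *efficiency* of a steady state is $pq$, the fraction of meetings that end in trade. We write $\mathrm{Eff}^*$ for the supremum of efficiency over all token supplies and all equilibria, and call an equilibrium that attains it *optimal*. A *protocol* is a per capita supply $\alpha$ together with recommended strategies. It is a *robust equilibrium* if it is an equilibrium for all parameters in a neighborhood of $(r,\beta)$.

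### 2.3 Protocols and Invariant Distributions

Suppose everyone follows $\sigma_K$ with $K\geq1$, and $0<\alpha<K$. Balancing the flows between adjacent holdings gives $\eta(k)\propto\theta^k$ for $0\le k\le K$, where $\theta=p/q$. The supply

$$\alpha=\sum_{k=0}^Kk\theta^k\Big/\sum_{k=0}^K\theta^k$$

increases strictly from $0$ to $K$ as $\theta$ runs over $(0,\infty)$. We may therefore label the protocol $\Pi(K,\theta)$. Its value of $q$ and its efficiency are

$$q_K(\theta)=\frac{1+\theta+\dots+\theta^{K-1}}{1+\theta+\dots+\theta^{K}},\qquad e_K(\theta)=\theta\,q_K(\theta)^2 .$$

The protocol $\Pi_K$ is $\Pi(K,1)$, and $e_K(1)=(K/(K+1))^2$. Since $1/q_K=1+1/(\theta^{-1}+\dots+\theta^{-K})$, the function $q_K(\theta)$ decreases strictly in $\theta$ and increases strictly in $K$.

## 3 Equilibrium and Robust Equilibrium

Define $u_j=u_j(\theta,\varepsilon)$ by

$$u_{-1}=u_0=1,\qquad u_{j+1}-u_j=\theta(u_j-u_{j-1})+\varepsilon u_j. \tag{1}$$

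For $j\geq1$, $u_j$ is a polynomial in $\theta$ and $\varepsilon$ with nonnegative coefficients, and it is strictly increasing in $\varepsilon$. Also $u_{j+1}\ge(1+\varepsilon)u_j$ for $j\ge0$, with equality when $\theta=0$. Put

$$R_K(\theta)=u_K\big(\theta,\delta/q_K(\theta)\big),\qquad \bar R_K(\theta)=u_{K+1}\big(\theta,\delta/q_K(\theta)\big).$$

Then $R_K<\bar R_K$. The function $R_K$ is strictly increasing in $\delta$, and it rises continuously and strictly from $(1+\delta)^K$ to $\infty$ as $\theta$ runs over $(0,\infty)$.

**Theorem 1**

*(i) $\Pi(K,\theta)$ is an equilibrium if and only if $R_K(\theta)\le r\le\bar R_K(\theta)$. It is robust if and only if both inequalities are strict.*

*(ii) An equilibrium with positive efficiency exists if and only if $r>1+\delta$. In that case a robust one exists.*

XSZ guess that the intervals of $r$ and of $\beta$ that sustain $\Pi_K$ shrink monotonically in $K$. Part (i) shows that neither guess holds in general. The $r$-interval has length $\varepsilon(u_0+\dots+u_K)>\delta(K+1)$, where $\varepsilon=\delta(K+1)/K$. For the $\beta$-interval, note that $u_j$ is monic of degree $j$ in $\varepsilon$. As $r\to\infty$ the length of that interval is therefore asymptotic to $\frac{K+1}{\rho K}r^{-1/(K+1)}$, which is eventually larger for $K=2$ than for $K=1$.

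## 4 Efficiency

Call $K\ge1$ *admissible* if $(1+\delta)^K<r$. For admissible $K$, let $\theta_K$ be the unique positive solution of $R_K(\theta)=r$, and put

$$\theta_K^*=\min\{\theta_K,1\},\qquad E_K=e_K(\theta_K^*).$$

For other $K$ put $E_K=0$. The idea is that $e_K$ peaks at $\theta=1$, while agents will work up to $K$ only if $\theta\le\theta_K$.

**Theorem 2** *Suppose $r>1+\delta$.*

*(i) If $I<J<K$ are admissible, then $E_J>\min\{E_I,E_K\}$. Hence, over admissible thresholds, $E_K$ rises strictly to its maximum, attains it at one threshold or at two adjacent ones, and then falls strictly.*

*(ii) $\mathrm{Eff}^*=\max_KE_K$. The optimal steady states are exactly those of the protocols $\Pi(K,\theta_K^*)$ for which $K$ attains this maximum. In particular they are pure and satisfy $\alpha\le K/2$.*

*(iii) The supremum of efficiency over robust equilibria is also $\mathrm{Eff}^*$. An optimal protocol is itself robust if and only if $\theta_K>1$.*

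Thus a threshold that is at least as good as its two neighbors, and has $E_K>0$, is globally optimal. The designer can find it by bisection on the sign of $E_{K+1}-E_K$.

To express $\mathrm{Eff}^*$ in terms of the parameters, define

$$F(a,z)=e^{-a}\Big(\cosh z+\frac az\sinh z\Big).$$

This function increases in $z$, and $F(a,a)=1$. So for each $a\ge0$ there is a unique $\kappa_r(a)>0$ with $F\big(a,\sqrt{a^2+\kappa_r(a)^2}\big)=r$. Put

$$\Gamma(r)=\max_{a\ge0}\ \kappa_r(a)\frac{\tanh a}{a},\qquad \lambda=\operatorname{arccosh}(1+\delta/2).$$

Here and below, expressions such as $\tanh a/a$ are extended to $0$ by continuity. Lemma 4 shows that the maximum is attained at a unique $a_r\in(0,1/2)$, determined by

$$\frac{\sinh a\cosh a-a}{a^2}=\frac{z\coth z-1}{z^2},\qquad F(a,z)=r .$$

It also shows that $\Gamma(r)/\operatorname{arccosh}r$ lies in $(1,1.08)$ and tends to 1 as $r\to\infty$.

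**Theorem 3** *Write $\mathrm{Eff}^*=\big(\ell^*/(\ell^*+1)\big)^2$ with $\ell^*\ge0$. For all $r,\beta,\rho$,*

$$\frac{\Gamma(r)}{\lambda}-\frac52<\ell^*\le\frac{\Gamma(r)}{\lambda}.$$

*Consequently $1-\mathrm{Eff}^*=2\lambda/\Gamma(r)+O\big(\lambda^2/\Gamma(r)^2\big)$, with an absolute implied constant. In particular:*

*(i) for fixed $r$ and $\rho$, as $\beta\to1$,*
$$1-\mathrm{Eff}^*=\frac{2}{\Gamma(r)}\sqrt{\frac{1-\beta}{\rho}}+O(1-\beta);$$

*(ii) for fixed $\beta$ and $\rho$, as $r\to\infty$, $\;1-\mathrm{Eff}^*\sim2\lambda/\ln r$.*

By Theorem 2(iii), the same bounds hold for the supremum over robust equilibria. Theorem 3 therefore replaces the quantity $K^L$ of XSZ, which is bounded as $\beta\to1$, by one of order $(1-\beta)^{-1/2}$ that cannot be improved by more than $5/2$.

## 5 Choosing the Right Protocol

We first describe how the optimal threshold moves with the parameters.

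**Theorem 4** *Suppose $\tilde r\ge r>1+\delta$ and $\tilde\delta\le\delta$, with $(\tilde r,\tilde\delta)\ne(r,\delta)$. Then every optimal threshold at $(\tilde r,\tilde\delta)$ is at least as large as every optimal threshold at $(r,\delta)$.*

*For fixed $\delta$ there are numbers $1+\delta=\bar r_0<\bar r_1<\bar r_2<\cdots$ tending to $\infty$ such that, for $r>1+\delta$, the threshold $K$ is optimal exactly when $\bar r_{K-1}\le r\le\bar r_K$.*

We next ask when $K/2$ is the optimal quantity of money. Reducing $\theta$ slightly below 1 has only a second-order effect on $e_K$. It has a first-order effect on incentives, because tokens are spent sooner. The gain can be used, however, only if it is large enough to raise the threshold by a whole unit.

Put $r_K=R_K(1)$. Put $\hat r_K=R_{K+1}(\hat\theta)$, where $\hat\theta<1$ solves $e_{K+1}(\hat\theta)=e_K(1)$. Then $\hat r_K<r_{K+1}$.

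**Theorem 5**

*(i) $\Pi_K$ is optimal if and only if $r_K\le r\le\hat r_K$.*

*(ii) Fix $r$ and $\rho$. No $\Pi_K$ is optimal when $\lambda\le\frac25\big(\Gamma(r)-\operatorname{arccosh}r\big)$. As $\beta\to1$, optimal protocols satisfy*

$$K\lambda\to\kappa_r(a_r),\qquad\frac\alpha K\to\frac12-\frac12\Big(\coth a_r-\frac1{a_r}\Big)\in\Big(\frac5{12},\frac12\Big),$$

*and the efficiency loss of the best equilibrium $\Pi_K$, divided by the optimal loss, tends to $\Gamma(r)/\operatorname{arccosh}r$.*

*(iii) Fix $\beta$ and $\rho$. As $K\to\infty$, $r_{K+1}/r_K\to e^\lambda$ and $\hat r_K/r_{K+1}\to1$. Hence the values of $\ln r$ at which some $\Pi_K$ is optimal form a set of asymptotic density one.*

So the two routes to full efficiency lead to different advice. When benefits are large, a supply of $K/2$ is usually exactly right. When agents are very patient it is never right, although in the limit it adds less than 8 percent to the loss.

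As an illustration, take $r=2$, $\rho=1/2$ and $\beta=100/101$, so that $\delta=0.02$. The guarantee in Theorem 10 of XSZ is about $0.12$. Since $\Gamma(2)\approx1.399$, Theorem 3 places $\mathrm{Eff}^*$ between about $0.776$ and $0.825$. Numerically $E_8\approx0.790$, $E_9\approx0.807$ and $E_{10}\approx0.806$. The best equilibrium with supply $K/2$ is $\Pi_8$, while the optimum has $K=9$ and $\alpha\approx4.08$.

## 6 Conclusion

We have found the best steady state of the token economy of XSZ at every parameter value. The designer raises the threshold for as long as doing so helps. She issues half as many tokens as the threshold if agents are then willing to work, and otherwise the largest supply at which they are.

The results retain the assumptions of that model: identical agents, a price of one token, and a steady state. We make no claim about transition paths, or about mechanisms with variable prices or a changing token supply. It would be interesting to know whether any comparably distributed mechanism improves on the square-root rate.

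## Appendix: Proofs

**Lemma 1** *Let $p,q>0$, and write $u_j=u_j(p/q,\delta/q)$. An agent with a token strictly prefers to request service. An agent with $k$ tokens strictly prefers to serve if $u_{k+1}<r$, is indifferent if $u_{k+1}=r$, and strictly prefers to refuse if $u_{k+1}>r$.*

**Proof** Put $\varepsilon=\delta/q$. Choose $K\ge0$ and $\omega\in[0,1)$ with $r=(1-\omega)u_K+\omega u_{K+1}$. Define

$$M_k=(1-\omega)u_{K-1-k}+\omega u_{K-k}\quad(-1\le k\le K-1),\qquad M_k=\frac{M_{k-1}}{1+\varepsilon}\quad(k\ge K).$$

This sequence is positive and strictly decreasing, with $M_{-1}=r$ and $M_{K-1}=1+\omega\varepsilon\ge1>M_K$. For every $k\ge0$,

$$\delta M_k=q(M_{k-1}-M_k)+p\big[(M_{k+1}-1)^+-(M_k-1)^+\big]. \tag{2}$$

For $k\ge K$ this is the definition of $M_k$. For $k<K$ it follows from (1), because the first formula for $M_k$ would give the value 1 at $k=K$.

Define $V_k$ by $(1-\beta)V_k=\rho q(r-M_{k-1})+\rho p(M_k-1)^+$. By (2), $\beta(V_{k+1}-V_k)=M_k$. So $V$ is a bounded solution of the agent's Bellman equation, and hence is the value function. The gain from buying at a holding $k\ge1$ is $r-M_{k-1}>0$. The gain from serving at $k$ is $M_k-1$, which has the sign of $r-u_{k+1}$. ∎

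**Lemma 2** *An equilibrium with $pq>0$ has a largest token holding $K\ge1$. With $\theta=p/q$, it satisfies $R_K(\theta)\le r$ and $pq\le e_K(\theta)$. Equality in the latter holds only for the steady state of $\Pi(K,\theta)$.*

**Proof** Let $\gamma_k$ be the fraction who serve among agents holding $k$ tokens. By Lemma 1 all agents with tokens request service, so stationarity gives $\eta(k+1)=\theta\gamma_k\eta(k)$. Since $u_j\to\infty$, nobody serves at large holdings. So there is a largest holding $K$, and $K\geq1$ because $p>0$.

We have $\gamma_K=0$ and $\gamma_{K-1}>0$. Lemma 1 then gives $u_K(\theta,\delta/q)\le r$, and also $\gamma_k=1$ for $k<K-1$. Put $Z=1+\dots+\theta^{K-2}+\gamma_{K-1}\theta^{K-1}$. Then $q=\eta(0)Z$ and $1=\eta(0)(1+\theta Z)$, so $1/q=\theta+1/Z$.

Hence $q\le q_K(\theta)$, with equality only if $\gamma_{K-1}=1$. It follows that $R_K(\theta)\le u_K(\theta,\delta/q)\le r$ and $pq=\theta q^2\le e_K(\theta)$. ∎

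**Proof of Theorem 1** Part (i) follows from Lemma 1 and the continuity of $R_K,\bar R_K$ in $\beta$. If there is trade, Lemma 2 gives $r\ge R_K(\theta)>1+\delta$. Conversely, if $r>1+\delta$ then $R_1(\theta_1)=r<\bar R_1(\theta_1)$. So $\Pi(1,\theta)$ is robust for $\theta$ slightly below $\theta_1$. ∎

The remaining proofs use hyperbolic coordinates. Write

$$m=2K+1,\qquad\theta=e^{-4t},\qquad g=\sqrt{e_K(\theta)}.$$

Summing the geometric series gives

$$g=\frac{\sinh2Kt}{\sinh2(K+1)t},\qquad\frac{1+g}{1-g}=\frac{\tanh mt}{\tanh t}. \tag{3}$$

For real $m>1$, the ratio $\tanh mt/\tanh t$ is even in $t$. On $t>0$ it falls strictly from $m$ to 1, since its logarithmic derivative is $2m/\sinh2mt-2/\sinh2t<0$. Thus $e_K$ increases strictly on $(0,1]$ and decreases strictly on $[1,\infty)$.

For real $m\ge3$ and $0<g\le(m-1)/(m+1)$, let $T_g(m)$ be the solution $t\ge0$ of the second equation in (3). It is continuous, strictly increasing in $m$, and strictly decreasing in $g$. Where it is positive, implicit differentiation gives

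$$\frac{dT_g}{dm}=\frac1P,\qquad P(m,t)=\frac{\sinh2mt-m\sinh2t}{t\sinh2t}.$$

For $t\ge0$ and $D>0$, define $s>t$ by $\sinh^2s=\sinh^2t+D$, and put

$$X=\frac{\sinh ms}{\sinh s},\qquad Y=\frac{\cosh ms}{\cosh s},\qquad U(m,t,D)=e^{-mt}(X\sinh t+Y\cosh t). \tag{4}$$

Take $D=\delta/(4g)$ and $\varepsilon=\delta/q_K=4De^{-2t}$. Then $1+\theta+\varepsilon=2e^{-2t}\cosh2s$, so the characteristic roots of (1) are $e^{-2t\pm2s}$. The sequence $U(2j+1,t,D)$ is a linear combination of their $j$th powers and equals 1 at $j=-1,0$. It is therefore $u_j$, and

$$R_K(\theta)=U\big(m,t,\delta/(4g)\big). \tag{5}$$

For $0<g\le K/(K+1)$, let $L_K(g)=U\big(m,T_g(m),\delta/(4g)\big)$. This is the value of $R_K$ at the point $\theta\le1$ with efficiency $g^2$. Since $R_K$ and $e_K$ are both strictly increasing on $(0,1]$,

$$E_K\ge g^2\iff L_K(g)\le r;\qquad\text{and if }g<\tfrac{K}{K+1},\quad E_K>g^2\iff L_K(g)<r. \tag{6}$$

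We will also use two auxiliary functions:

$$h(z)=\frac{z\coth z-1}{z^2}=\sum_{j\ge1}\frac{2}{z^2+j^2\pi^2},\qquad H(a)=\frac{\sinh a\cosh a-a}{a^2}=\frac{2a}3+\frac{2a^3}{15}+\cdots .$$

The function $h$ decreases from $h(0)=1/3$. The power series of $H$ has nonnegative coefficients.

The next lemma is the key step. It compares the slope $dm/dt=P$ of a curve of constant efficiency with the slope $Q$ of a curve on which $U$ is constant. Subscripts on $U$, $X$, $Y$ and $F$ denote partial derivatives, and $D$ is held fixed in $U_m$ and $U_t$.

**Lemma 3** *Let $m\ge3$ and $0<t<s$. Then $U_m>0>U_t$. Regard $Q=-U_t/U_m$ as a function of $(m,t,s)$, and put*

$$w(t)=\frac{\sinh^22t}{t},\qquad\hat P=\frac{P}{(m^3-m)w},\qquad\hat Q=\frac{Q}{(m^3-m)w}.$$

*Then $\hat P$ is positive and nondecreasing in $m$ and $t$. The function $\hat Q$ is nonincreasing in $m$ and $s$, and strictly decreasing in $t$.*

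**Proof** We proceed in three steps.

**Step 1** The $t$-derivative of $\sinh2mt-m\sinh2t$ is $4m\sinh((m+1)t)\sinh((m-1)t)$. Therefore

$$\hat P=\frac4{\sinh^32t}\int_0^t\frac{\sinh(m+1)v}{m+1}\cdot\frac{\sinh(m-1)v}{m-1}\,dv,$$

which is positive and increasing in $m$. Moreover $\sinh^32t=\int_0^t3\sinh4v\sinh2v\,dv$. The ratio of the two integrands is a constant times

$$\frac{\sinh(m+1)v}{\sinh4v}\cdot\frac{\sinh(m-1)v}{\sinh2v},$$

which is nondecreasing in $v$ because $m\ge3$. Hence $\hat P$ is nondecreasing in $t$.

**Step 2** We compute $\hat Q$. We have $X_s=(mY-X)\coth s$, $\;Y_s=(mX-Y)\tanh s$ and $ds/dt=\sinh t\cosh t/(\sinh s\cosh s)$. Differentiating (4) gives

$$-e^{mt}U_t=\frac{D}{\sinh s\cosh s}\,(X_s\cosh t+Y_s\sinh t),$$

$$e^{mt}U_m=X\cosh t\,(s\tanh s-t\tanh t)+Y\sinh t\,(s\coth s-t\coth t).$$

Both right-hand sides are positive. Introduce

$$C_1=\frac{t^{-1}\coth t-s^{-1}\coth s}{\operatorname{csch}^2t-\operatorname{csch}^2s},\qquad C_2=\frac{t^{-1}\tanh t-s^{-1}\tanh s}{\operatorname{sech}^2t-\operatorname{sech}^2s}.$$

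Since $D=\sinh^2s-\sinh^2t=\cosh^2s-\cosh^2t$, the second identity becomes

$$e^{mt}U_m=\frac{D}{\sinh s\cosh s}\cdot\frac{st}{\sinh t\cosh t}\,(XC_1\cosh t+YC_2\sinh t).$$

Put $\phi=Y/X=\tanh s/\tanh ms$, and

$$A_1=\frac{X_s}{(m^2-1)sX},\qquad A_2=\frac{Y_s}{(m^2-1)sX}.$$

Dividing the two derivatives, we obtain

$$\hat Q=\frac{\dfrac{A_1}{2\sinh2t}+\dfrac{A_2}{4\cosh^2t}}{mC_1+m\phi\,C_2\tanh t}. \tag{7}$$

**Step 3** We examine each term of (7). The quantities $\phi,A_1,A_2$ depend only on $(m,s)$. The function $\phi$ lies in $(0,1)$ and increases in $s$, by the remark after (3). Also $m\phi=\tanh s\cdot m\coth ms$ increases in $m$. Next,

$$A_1=\frac{m^2h(ms)-h(s)}{m^2-1}=\sum_{j\ge1}\frac{2j^2\pi^2}{(m^2s^2+j^2\pi^2)(s^2+j^2\pi^2)},$$

$$A_2=\frac{\tanh s}{s}\cdot\frac1{m+1}\Big(1+\frac{1-\phi}{m-1}\Big).$$

Both are positive and decrease in $s$, and $A_1$ decreases in $m$. So does $A_2$, because $1-\phi$ is concave in $m$ and vanishes at $m=1$.

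Each $C_i$ has the form $\int_t^sc_i\,d\mu_i\big/\int_t^sd\mu_i$, with the positive measures $d\mu_1=-d\operatorname{csch}^2v$ and $d\mu_2=-d\operatorname{sech}^2v$. Taking ratios of derivatives,

$$c_1(v)=\frac12\Big(\frac{\sinh^2v}{v^2}+\frac{\tanh v}{v}\Big),\qquad c_2(v)=\frac{v\coth v}{2}\cdot\frac{H(v)}v .$$

The function $c_2$ is a product of positive increasing functions. For $c_1$, the power series shows that $\sinh^2v/v^2$ has derivative at least $2v/3$. The function $\tanh v/v=\int_0^1\operatorname{sech}^2(vy)\,dy$ has derivative at least $-2v\int_0^1y^2dy=-2v/3$. So both $c_i$ are positive and nondecreasing. Their averages $C_i$ over $[t,s]$ are therefore positive and nondecreasing in both $t$ and $s$.

Thus the denominator of (7) is nondecreasing in $m$, $t$ and $s$. The numerator is nonincreasing in $m$ and $s$, and strictly decreasing in $t$. ∎

**Proof of Theorem 2** (i) Let $g^2=\min\{E_I,E_K\}$, so that $0<g\le I/(I+1)$. Fix $D=\delta/(4g)$. For $2I+1<m<2K+1$,

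$$\frac{d}{dm}U\big(m,T_g(m),D\big)=U_m\big(1-\hat Q/\hat P\big).$$

Along this curve $m$, $t$ and $s$ all increase strictly. By Lemma 3, $\hat Q/\hat P$ decreases strictly. So the derivative vanishes at most once, and can change sign only from negative to positive. Every interior value of $U$ on the curve is therefore strictly below the larger endpoint value. By (6),

$$L_J(g)<\max\{L_I(g),L_K(g)\}\le r .$$

Since $g<J/(J+1)$, (6) gives $E_J>g^2$.

(ii) Consider an equilibrium with trade. By Lemma 2, its largest holding $K$ is admissible and $\theta\le\theta_K$. Its efficiency is at most $e_K(\theta)\le E_K$, with equality throughout only for the steady state of $\Pi(K,\theta_K^*)$.

It remains to show that $\Pi(K,\theta_K^*)$ is an equilibrium when $K$ maximizes $E_K$. If $\theta_K\le1$, then $R_K(\theta_K)=r<\bar R_K(\theta_K)$, and Theorem 1 applies. If $\theta_K>1$, then $R_K(1)<r$. In this case $r<R_{K+1}(1)$, since otherwise $E_{K+1}=e_{K+1}(1)>E_K$. Because $q_{K+1}(1)>q_K(1)$, we have $R_{K+1}(1)<\bar R_K(1)$. So $\Pi_K$ is a robust equilibrium.

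(iii) The case $\theta_K>1$ was just treated. If $\theta_K\le1$, the optimum has $R_K(\theta_K)=r$ and is not robust. However, $\Pi(K,\theta)$ is robust for all $\theta$ slightly below $\theta_K$, and $e_K$ is continuous. ∎

Write $G_r(a)=\kappa_r(a)\tanh a/a$, so that $G_r(0)=\operatorname{arccosh}r$ and $\Gamma(r)=\max G_r$.

**Lemma 4** *The function $G_r$ increases strictly up to a point $a_r\in(0,1/2)$ and then decreases strictly. The point $a_r$ solves $H(a)=h(z)$, where $z=\sqrt{a^2+\kappa_r(a)^2}$. The ratio $\Gamma(r)/\operatorname{arccosh}r$ lies in $(1,1.08)$ and tends to 1 as $r\to\infty$.*

**Proof** We have

$$F_z=e^{-a}\sinh z\,\big(1+ah(z)\big),\qquad F_a=-e^{-a}\frac{\sinh z}{z}\big(a+z^2h(z)\big).$$

Implicit differentiation gives the first identity below, and direct calculation gives the second:

$$\frac{d}{da}\ln\kappa_r=\frac{h(z)}{1+ah(z)},\qquad\frac d{da}\ln(a\coth a)=\frac{H(a)}{1+aH(a)}. \tag{8}$$

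Hence $G_r'$ has the sign of $h(z)-H(a)$. By (8), $z$ increases with $a$, so this difference decreases strictly. It is positive at $a=0$. It is negative at $a=1/2$, since $H(1/2)>1/3$. This proves the assertions about $a_r$, and shows that $\Gamma(r)>G_r(0)$.

Since $h\le1/3$, (8) gives $\kappa_r(a)\le(1+a/3)\kappa_r(0)$. For $a\le1/2$, the series for $h$ gives $h(a)\ge1/3-a^2/45>0.327$. As $a\coth a=1+a^2h(a)$,

$$\frac{\Gamma(r)}{\operatorname{arccosh}r}\le\frac{1+a_r/3}{1+0.327a_r^2}<1.08 .$$

The last inequality holds because $0.35316a^2-a/3+0.08$ has negative discriminant. Finally, $h(z)\le1/z\le1/\operatorname{arccosh}r$. By (8), the ratio is at most $\exp\big(1/(2\operatorname{arccosh}r)\big)$, which tends to 1. ∎

For the protocol $\Pi(K,e^{-4t})$ write $\ell=g/(1-g)$, so that its efficiency is $(\ell/(\ell+1))^2$.

**Lemma 5**

*(a) Suppose $t\ge0$ and $R_K(e^{-4t})\le r$, and put $a=2Kt$. Then $\ell\le K\tanh a/a\le G_r(a)/\lambda$.*

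*(b) Suppose $0\le a\le1/2$ and $x=G_r(a)/\lambda\ge5/2$. Then there is $K\ge1$ such that, with $t=a/(2K+1)$, we have $R_K(e^{-4t})\le r$ and $\ell>x-5/2$.*

**Proof** Throughout, $D=\delta/(4g)$, so that $\cosh2s=\cosh2t+\delta/(2g)$.

(a) By (3), $1/g=\cosh2t+\sinh2t\coth2Kt$. This gives $1/\ell\ge2t\coth2Kt$, which is the first inequality.

It also gives $1/g\ge\cosh2t$, and hence $\cosh2s\ge\cosh2t\cosh\lambda$. The function $y\mapsto\ln\cosh\sqrt y$ is concave and vanishes at 0, so it is subadditive. Therefore $4s^2\ge4t^2+\lambda^2$.

Solving (1) with its characteristic roots, we can write

$$R_K=e^{-2Kt}\Big(\cosh2Ks+\frac{\cosh2s-e^{-2t}}{\sinh2s}\sinh2Ks\Big).$$

For fixed $s$, the fraction is concave in $t\in[0,s]$, is nonnegative at $t=0$, and equals 1 at $t=s$. So it is at least $t/s$. Thus

$$r\ge R_K\ge F(2Kt,2Ks)\ge F\big(a,\sqrt{a^2+K^2\lambda^2}\big).$$

Hence $K\lambda\le\kappa_r(a)$, which is the second inequality.

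(b) We first bound $R_K$ from above. The function $\psi(y)=\cosh\sqrt y-1$ is increasing and convex and vanishes at 0. Hence

$$\psi(4s^2-4t^2)\le\psi(4s^2)-\psi(4t^2)=\psi(\lambda^2)/g\le\psi(\lambda^2/g),$$

so $s^2\le t^2+\lambda^2/(4g)$. In (4) we have $\cosh t/\cosh s\le1$ and $\sinh t/\sinh s\le t/s$. Therefore

$$R_K\le F(mt,ms)\le F\Big(mt,\sqrt{m^2t^2+m^2\lambda^2/(4g)}\Big). \tag{9}$$

Put $\chi=a\coth a\in[1,3/2]$. Let $m=2K+1$ be the largest odd integer with $m\le2\chi(x-1)$. Then $m\ge3$, and $y=m/(2\chi)$ satisfies $y\ge1$ and $x-2<y\le x-1$. With $t=a/m$, (3) gives

$$2\ell+1=\frac{\tanh a}{\tanh t}\ge\frac m\chi=2y .$$

So $\ell\ge y-1/2>x-5/2$. Moreover

$$\frac{y^2}g=y^2\Big(1+\frac1\ell\Big)\le y^2\,\frac{y+1/2}{y-1/2}\le(y+1)^2\le x^2,$$

where the second inequality is equivalent to $y^2\ge1/2$. Thus $m\lambda/(2\sqrt g)\le\chi x\lambda=\kappa_r(a)$, and (9) gives $R_K\le r$. ∎

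**Proof of Theorem 3** If there is no trade, the upper bound is trivial. Otherwise apply Lemma 5(a) to an optimal protocol, which has $t\ge0$ by Theorem 2.

The lower bound is trivial if $\Gamma(r)/\lambda<5/2$. Otherwise apply Lemma 5(b) with $a=a_r$. The resulting protocol has efficiency at most $E_K\le\mathrm{Eff}^*$.

The remaining assertions follow from $1-\mathrm{Eff}^*=(2\ell^*+1)/(\ell^*+1)^2$, the expansion $\lambda=\sqrt\delta+O(\delta^{3/2})$, and Lemma 4. ∎

For Theorem 4, fix $m=2K+1$ and define

$$\Delta(g,D)=U\big(m+2,T_g(m+2),D\big)-U\big(m,T_g(m),D\big).$$

**Lemma 6** *If $0<g_1<g_2\le K/(K+1)$, $D_1\ge D_2$ and $\Delta(g_1,D_1)\le0$, then $\Delta(g_2,D_2)<0$.*

**Proof** Write $T_i=T_{g_i}$. For $v\in[m,m+2]$, define $\tau_i(v)$ by

$$U(v,\tau_i(v),D_i)=U(m,T_i(m),D_i).$$

This is possible because $U$ increases in its first argument and, by Lemma 3 and (4), decreases strictly to 1 as $t\to\infty$. We have $\tau_i(m)=T_i(m)$. The sign of $\Delta(g_i,D_i)$ is that of $\tau_i(m+2)-T_i(m+2)$.

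Let $W(t)=\int_0^tw$. For $v>m$,

$$\frac d{dv}W(T_i)=\frac1{(v^3-v)\hat P},\qquad\frac d{dv}W(\tau_i)=\frac1{(v^3-v)\hat Q},$$

where $\hat P$ and $\hat Q$ are evaluated on the respective curves.

Since $T_1>T_2$, Lemma 3 shows that $W(T_1)-W(T_2)$ is nonincreasing. As long as $\tau_1>\tau_2$, the value of $s$ is also larger on the first curve, so Lemma 3 shows that $W(\tau_1)-W(\tau_2)$ is strictly increasing. This gap is positive at $v=m$, so it remains positive and increasing throughout.

The two gaps coincide at $v=m$. Hence at $v=m+2$,

$$W(\tau_2)-W(T_2)<W(\tau_1)-W(T_1)\le0 .\qquad∎$$

**Proof of Theorem 4** Mark quantities at $(\tilde r,\tilde\delta)$ with a tilde. We claim that

$$E_{K+1}\ge E_K>0\quad\Longrightarrow\quad\tilde E_{K+1}>\tilde E_K. \tag{10}$$

Let $g^2=E_K$ and $\tilde g^2=\tilde E_K$. Then $g\le\tilde g\le K/(K+1)$, because $R_K$ increases in $\delta$. By (6), $L_{K+1}(g)\le r$.

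If $\tilde g=g$, then $\tilde L_{K+1}(g)\le L_{K+1}(g)\le r\le\tilde r$, and at least one inequality is strict.

If $\tilde g>g$, then $\theta_K<1$, so $L_K(g)=r$. Thus $\Delta(g,\delta/(4g))\le0$, and Lemma 6 gives $\tilde L_{K+1}(\tilde g)<\tilde L_K(\tilde g)\le\tilde r$.

In both cases (6) yields (10). If $J$ is optimal at $(r,\delta)$, then by Theorem 2 the hypothesis of (10) holds for every $K<J$. So no such $K$ is optimal at $(\tilde r,\tilde\delta)$. This proves the first assertion.

Now fix $\delta$, and for $K\ge1$ let $\bar r_K=\inf\{r:E_{K+1}\ge E_K>0\}$. This is finite, because for large $r$ both thresholds have $\theta^*=1$. It is at least $(1+\delta)^{K+1}$.

Each $E_K$ is continuous in $r$. Together with (10), this shows that $E_{K+1}-E_K$ has the sign of $r-\bar r_K$ whenever $K$ is admissible. At $r=\bar r_{K+1}$ we have $E_{K+1}=E_{K+2}>0$, so Theorem 2(i) gives $E_K<E_{K+1}$. Hence $\bar r_K<\bar r_{K+1}$, and the second assertion follows. ∎

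**Proof of Theorem 5** (i) By Theorem 2, $\Pi_K$ is optimal exactly when $r\ge r_K$ and $K$ maximizes $E_K$. If $r\geq r_K$, then $E_J\le e_J(1)<E_K$ for all $J<K$. By Theorem 2(i), $K$ is then a maximizer exactly when $E_{K+1}\le E_K$. By (6), this means $r\le L_{K+1}(K/(K+1))=\hat r_K$.

(ii) By Lemma 5(a) with $t=0$, every equilibrium $\Pi_K$ has $\ell=K\le\operatorname{arccosh}(r)/\lambda$. Under the stated condition on $\lambda$, Theorem 3 gives $\ell^*>\operatorname{arccosh}(r)/\lambda$. So no $\Pi_K$ is optimal.

Now let $\beta\to1$. Take an optimal protocol and put $a=2Kt$. Theorem 3 and Lemma 5(a) give

$$\Gamma(r)-\tfrac52\lambda<K\lambda\frac{\tanh a}a\le G_r(a)\le\Gamma(r).$$

Since $\lambda\to0$, Lemma 4 forces $a\to a_r$. It follows that $K\lambda\to\kappa_r(a_r)$, and in particular $K\to\infty$. Because $\eta(k)\propto e^{-2ak/K}$,

$$\frac\alpha K\to\frac{\int_0^1ye^{-2a_ry}\,dy}{\int_0^1e^{-2a_ry}\,dy}=\frac{1-a_rh(a_r)}2 .$$

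This is the stated limit, and $0<a_rh(a_r)<1/6$.

For the last assertion, take the largest $K$ with $r_K\le r$. Then $r<r_{K+1}<\bar R_K(1)$, so this is the best equilibrium $\Pi_K$. By Lemma 5 with $a=0$, $K$ is within $5/2$ of $\operatorname{arccosh}(r)/\lambda$. Its loss is therefore asymptotic to $2\lambda/\operatorname{arccosh}r$, and comparison with Theorem 3 gives the limit.

(iii) By (5), $r_K=\cosh(ms_K)/\cosh s_K$, where $\sinh^2s_K=\delta(K+1)/(4K)$. Thus $s_K=\lambda/2+c_0/K+O(K^{-2})$ for a constant $c_0$. So $r_Ke^{-K\lambda}$ has a positive limit, and $r_{K+1}/r_K\to e^\lambda$.

Next, $\hat r_K=U(m+2,\hat t,\sinh^2s_K)$, where by (3) the number $\hat t>0$ solves $\tanh((m+2)\hat t)=m\tanh\hat t$. This equation gives $\hat t=O(1/K)$. With $\hat a=(m+2)\hat t$, it then gives $\tanh\hat a/\hat a\to1$, so $\hat a\to0$. The corresponding value of $s$ is $s_{K+1}+O(K^{-2})$. Substituting in (4) yields $\hat r_K/r_{K+1}\to1$.

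The intervals $[\ln r_K,\ln r_{K+1}]$ thus have lengths tending to $\lambda$. By (i), $\Pi_K$ is optimal on all but a vanishing fraction of the $K$th interval. ∎
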